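# A short proof of Duan's stability and decay theorem for the compressible Navier–Stokes–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan proved that small perturbations of the constant state of the compressible Navier–Stokes–Maxwell system exist globally, and that the four unknowns decay at four different rates. His proof rests on an explicit computation of the Green's matrix. We prove the theorem from two elementary ODE estimates and a single decay bootstrap, without spectral analysis or time-weighted energy estimates. The argument also removes the logarithmic loss in the rate for the electric field.

## 1. Introduction

On $\mathbb R^3$ consider

$$
\begin{aligned}
&\partial_t n+\nabla\cdot(nu)=0,\\
&\partial_t(nu)+\nabla\cdot(nu\otimes u)+\nabla P(n)=-n(E+u\times B)+\nu\Delta u,\\
&\partial_tE-\nabla\times B=nu,\qquad \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=n_{\rm b}-n,\qquad \nabla\cdot B=0.
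\end{aligned}\tag{1}
$$

Here $\nu,n_{\rm b}>0$ are constants, and $P$ is smooth with $P'>0$. Put $\rho=n-n_{\rm b}$ and $U=(\rho,u,E,B)$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle t\rangle=1+t$, and

$$
D_N^2=\|\rho\|_{H^N}^2+\|\nabla u\|_{H^N}^2+\|\nabla E\|_{H^{N-2}}^2+\|\nabla^2B\|_{H^{N-3}}^2 .
$$

**Theorem.** *Let the initial datum $U_0$ satisfy $\nabla\cdot E_0=-\rho_0$ and $\nabla\cdot B_0=0$.*

*(a) Let $N\ge3$ be an integer. If $\|U_0\|_{H^N}$ is sufficiently small, then (1) has a unique global solution with $U\in C([0,\infty);H^N)$ and $\nabla u\in L^2_{\rm loc}([0,\infty);H^N)$. For all $t\ge0$,*

$$
\|U(t)\|_{H^N}^2+\int_0^tD_N^2\,ds\le C_N\|U_0\|_{H^N}^2.\tag{2}
$$

*(b) If $\delta:=\|U_0\|_{L^1}+\|U_0\|_{H^6}$ is sufficiently small, then for all $t\geq 0$,*

$$
\begin{aligned}
\|\rho(t)\|&\le C\delta\langle t\rangle^{-1},&\qquad \|u(t)\|&\le C\delta\langle t\rangle^{-5/8},\\
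\|E(t)\|&\le C\delta\langle t\rangle^{-3/4},& \|B(t)\|&\le C\delta\langle t\rangle^{-3/8}.
\end{aligned}
$$

This contains Duan's result [1, Theorem 1.1], whose unknowns are constant multiples of ours. That result is (a) for $N\ge4$, together with (b) for data small in $L^1\cap H^{N+2}\subset L^1\cap H^6$ and with the weaker rate $\langle t\rangle^{-3/4}\ln(3+t)$ for $E$.

### Previous work

Duan splits the linearized system into longitudinal and transverse parts and computes both Green's matrices. He studies the roots of a cubic, including the frequencies at which roots collide, and bounds the matrix entries in three frequency regions. The nonlinear rates then require two energy functionals, two time-weighted bootstraps, and a final argument for $\rho$ and $E$.

Liu and Su [2] obtain the same rates for the non-isentropic system, using Duan's Green's matrix bounds. Li, Yang and Zhong [3] treat the kinetic analogue by spectral analysis. Both results have the logarithm. Feng, Li, Mei, Wang and Cao [4] allow a non-constant background density, combining linear decay with time-weighted energy estimates. Energy methods with negative-order norms have been applied to related systems in [5, 6]. The recent papers [7, 8] concern a different, incompressible model, in which Ohm's law damps $E$ directly. I know of no earlier proof of Duan's four rates that avoids spectral analysis.

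### What is new

The contribution is the proof of (b), including the removal of the logarithm. It rests on three observations.

1. At low frequency, $E$ and $J:=u+\nabla\times B$ form a damped oscillator, up to a small error. This short computation (Lemma 2) supplies all that we need in place of Sections 3–5 of [1].
2. The magnetic force $u\times B$ is the sum of $J\times B$, whose $L^1$ norm is integrable in time, and a divergence. So we never need to know which entries of the Green's matrix act on the source, and no logarithm appears.
3. The derivatives lost at high frequency are recovered by interpolation with the uniform $H^6$ bound from (a). This replaces the time-weighted and higher-order energy estimates.

The functional in Lemma 1 is Duan's [1, Theorem 2.1], and follows Kawashima's method of compensating functions [9]. We prove its estimate from scratch with source terms, so that it serves for both (a) and (b). Part (a) is then the usual energy argument. The use of a better-damped combination of unknowns is in the spirit of the damped modes of [10]. Interpolation is used against loss of regularity in [5].

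## 2. Preliminaries

The letters $c,C$ denote positive constants. These, and the constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\nu,n_{\rm b},P$ and the indices involved.

**Normalization.** Let $\omega=\sqrt{n_{\rm b}}$ and substitute
$$(n,u,E,B)(t,x)=(n_{\rm b}n^*,u^*,\omega E^*,\omega B^*)(\omega t,\omega x).$$
The starred unknowns solve (1) with background density $1$, pressure $P(n_{\rm b}\,\cdot)/n_{\rm b}$ and viscosity $\nu/\omega$. So we may assume $n_{\rm b}=1$. With $\gamma^2=P'(1)$, the system becomes

$$
\begin{aligned}
&\partial_t\rho=-\nabla\cdot(u+g),&&\partial_tu=-\gamma^2\nabla\rho-E+\nu\Delta u+f,\\
&\partial_tE=\nabla\times B+u+g,&&\partial_tB=-\nabla\times E,
\end{aligned}\tag{3}
$$

with the constraints $\rho=-\nabla\cdot E$ and $\nabla\cdot B=0$, which (3) preserves. The nonlinear terms are

$$
g=\rho u,\qquad f=f_0-u\times B,\qquad f_0=-u\cdot\nabla u+A_1(\rho)\nabla\rho+A_2(\rho)\Delta u,
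$$

where $A_1(\rho)=\gamma^2-\frac{P'(1+\rho)}{1+\rho}$ and $A_2(\rho)=-\frac{\nu\rho}{1+\rho}$. Both vanish at $\rho=0$.

We use the following standard facts.

**Local existence** [9, Chapter II]. System (3) is symmetric hyperbolic in $(\rho,E,B)$ and strongly parabolic in $u$. Let $N\ge3$, $U_0\in H^N$ and $\inf n_0>0$. Then on some interval $[0,T]$ there is a unique solution with $U\in C([0,T];H^N)$, $\nabla u\in L^2(0,T;H^N)$ and $\inf n>0$. The time $T$ depends only on an upper bound for $\|U_0\|_{H^N}$ and a positive lower bound for $n_0$.

**Sobolev and Moser inequalities** [11, Chapter 13]. We have $\|\phi\|_{L^\infty}\lesssim\|\nabla\phi\|_{H^1}$ for $\phi\in H^2$, and

$$
\|\nabla^j(\phi\psi)\|\lesssim\|\phi\|_{L^\infty}\|\nabla^j\psi\|+\|\psi\|_{L^\infty}\|\nabla^j\phi\|.\tag{4}
$$

Together with $\|\phi\psi\|\le\|\phi\|_{L^\infty}\|\psi\|$, these give

$$
\|\phi\psi\|_{H^j}\lesssim\|\nabla\phi\|_{H^{j-1}}\|\psi\|_{H^j}\qquad(j\ge2).\tag{5}
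$$

Also, $\|A_i(\rho)\|_{H^j}\lesssim\|\rho\|_{H^j}$ for $j\ge0$ whenever $|\rho|\le\frac12$.

**Two integrals.** Scaling gives, for $j\ge0$ and $l\in\{2,4\}$,

$$
\big\||k|^je^{-c|k|^lt}\big\|_{L^2(|k|\le1)}\lesssim\langle t\rangle^{-(2j+3)/(2l)}.\tag{6}
$$

Splitting at $s=t/2$ gives, for $a,b>0$ with $\max(a,b)\ne1$,

$$
\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-b}\,ds\lesssim\langle t\rangle^{-\min(a,\,b,\,a+b-1)}.\tag{7}
$$

## 3. Two ODE estimates

Fix a frequency $k\ne0$, and put $r=|k|$ and $\lambda=(1+r^2)^{1/2}$. In this section only, we omit the hats on Fourier transforms. Then (3) reads

$$
\begin{aligned}
&\rho'=-ik\cdot(u+g),&&u'=-\gamma^2ik\rho-E-\nu r^2u+f,\\
&E'=ik\times B+u+g,&&B'=-ik\times E.
\end{aligned}\tag{8}
$$

We regard $f$ and $g$ as arbitrary sources, and consider solutions in the invariant subspace
$$V_k=\{U\in\mathbb C^{10}:\ \rho=-ik\cdot E,\ k\cdot B=0\}.$$
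Write $(y|z)=\operatorname{Re}(y\cdot\bar z)$. Define $d\ge0$ and $W$ by

$$
d^2=|\rho|^2+r^2|u|^2+\frac{r^2}{\lambda^4}|E|^2+\frac{r^4}{\lambda^6}|B|^2,\qquad
W=(f|u)+(g|E)-\gamma^2(ik\cdot g\,|\,\rho).
$$

**Lemma 1.** *There is a quadratic form $L=L_k(U)$, with $L\approx|U|^2$ uniformly in $k$, such that every solution of (8) in $V_k$ satisfies*

$$
L'+c\,d^2\le2W+C\big(\lambda^{-2}|f|^2+|g|^2\big).\tag{9}
$$

*Proof.* The energy $L_0=\gamma^2|\rho|^2+|u|^2+|E|^2+|B|^2$ satisfies
$$L_0'+2\nu r^2|u|^2=2W.$$
Put $a=f-\nu r^2u$ and $b=u+g$. On $V_k$ we have $(E|ik\rho)=|\rho|^2$ and $|k\times B|=r|B|$. Hence (8) gives

$$
\begin{aligned}
(u|ik\rho)'&\le-(1+\gamma^2r^2)|\rho|^2+\big[\,r|a||\rho|+r^2|u||b|\,\big],\\
(u|E)'&\le-|E|^2+\big[\,|a||E|+r|u||B|+|u||b|\,\big],\\
-(E|ik\times B)'&\le-r^2|B|^2+r^2|E|^2+\big[\,r|b||B|\,\big].
\end{aligned}
$$

Let

$$
I=\frac1{\lambda^2}(u|ik\rho)+\frac{r^2}{\lambda^4}(u|E)-\frac{r^2}{2\lambda^6}(E|ik\times B).
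$$

Then $|I|\lesssim|U|^2$. In $I'$, the positive $|E|^2$ term from the third line is at most half the size of the negative one from the second line.

Each of $|\rho|$, $r|u|$, $r\lambda^{-2}|E|$ and $r^2\lambda^{-3}|B|$ is at most $d$. So each bracketed term, multiplied by its weight in $I$, is at most

$$
d\,\lambda^{-1}\big(|a|+r|b|+r|u|\big)\lesssim d\,\big(r|u|+\lambda^{-1}|f|+|g|\big).
$$

Young's inequality now gives
$$I'+c\,d^2\le C\big(r^2|u|^2+\lambda^{-2}|f|^2+|g|^2\big).$$
Take $L=L_0+\kappa I$ with a small constant $\kappa>0$. ∎

**Lemma 2.** *Let $r\le1$ and $f=g=0$, and put $J=u+ik\times B$. Every solution of (8) in $V_k$ satisfies*

$$
|U(t)|\lesssim e^{-cr^4t}|U(0)|,\qquad
|E(t)|+|J(t)|\lesssim\big(e^{-cr^2t}+r^2e^{-cr^4t}\big)|U(0)|.
$$

*Proof.* For $r\le 1$ we have $d^2\gtrsim r^4L$. So Lemma 1 gives $|U(t)|^2\lesssim e^{-c_0r^4t}|U(0)|^2$, where we may take $0<c_0\le\nu/4$. This is the first bound.

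Put $h=ik\times B$ and $\sigma=\nu r^2/2$. Since $ik\rho=k(k\cdot E)$ and $h'=k(k\cdot E)-r^2E$, we have

$$
E'=J,\qquad J'=-\Lambda E-2\sigma u,\qquad (u-h)'=-E+O(r^2|U|),
$$

where $\Lambda=(1+r^2)\,\mathrm{Id}+(\gamma^2-1)\,k\otimes k$. This matrix is real and symmetric, with eigenvalues $1+r^2$ and $1+\gamma^2r^2$.

Set $Z=E+\sigma(u-h)$. Using $2u=J+(u-h)$ and $\Lambda=\mathrm{Id}+O(r^2)$, we obtain the damped oscillator

$$
Z'=J-\sigma Z+O(r^4|U|),\qquad J'=-\Lambda Z-\sigma J+O(r^4|U|).
$$

Its energy $Q=(\Lambda Z|Z)+|J|^2\approx|Z|^2+|J|^2$ satisfies

$$
Q'\le-2\sigma Q+Cr^4|U|\sqrt Q\le-\sigma Q+Cr^6|U|^2 .
$$

Since $c_0r^4\le\sigma/2$, Gronwall's inequality yields

$$
Q(t)\lesssim\Big(e^{-\sigma t}+r^6\int_0^te^{-\sigma(t-s)}e^{-c_0r^4s}\,ds\Big)|U(0)|^2
\lesssim\big(e^{-\sigma t}+r^4e^{-c_0r^4t}\big)|U(0)|^2 .
$$

The second bound follows, because $|E|\le|Z|+Cr^2|U|$. ∎

## 4. Global existence: proof of (a)

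Suppose that $\|U\|_{H^N}\le m$ on $[0,T]$, where $m\le1$ is small enough that $|\rho|\le\frac12$. Write $D=D_N$.

Multiply (9) by $\sum_{|\alpha|\le N}k^{2\alpha}\approx\lambda^{2N}$ and integrate in $k$ and in time. By Plancherel's theorem $\int\lambda^{2N}d^2\,dk\approx D^2$, and we obtain

$$
\|U(t)\|_{H^N}^2+\int_0^tD^2\,ds\lesssim\|U_0\|_{H^N}^2+\int_0^tR\,ds,\tag{10}
$$

where

$$
R=\|f\|_{H^{N-1}}^2+\|g\|_{H^N}^2+|\langle g,E\rangle_{H^N}|+|\langle f,u\rangle_{H^N}|+|\langle\nabla\cdot g,\rho\rangle_{H^N}| .
$$

We claim that $R\lesssim mD^2$.

*The first three terms.* Apply (5) with $\phi=u$ or $\phi=A_i(\rho)$. In both cases $\|\nabla\phi\|_{H^{N-1}}\lesssim\min(m,D)$, so

$$
\|f_0\|_{H^{N-1}}+\|g\|_{H^N}\lesssim D\min(m,D),\qquad\|u\times B\|_{H^{N-1}}\lesssim mD .
$$

Since $\|E\|_{H^N}\le m$, the first three terms are $\lesssim mD^2$.

*The fourth term.* At order zero, use $(u\times B)\cdot u=0$. At higher orders, move one derivative from $f$ to $u$. This gives

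$$
|\langle f,u\rangle_{H^N}|\lesssim\|f_0\|\,\|u\|+\|f\|_{H^{N-1}}\|\nabla u\|_{H^N}\lesssim mD^2 .
$$

*The fifth term.* Let $|\alpha|\le N$. The difference $\partial^\alpha\nabla\cdot(\rho u)-u\cdot\nabla\partial^\alpha\rho$ is a sum of products $\partial^\beta\nabla u\,\partial^{\beta'}\rho$ with $|\beta|+|\beta'|\le N$. As $N\ge3$, one of $|\beta|,|\beta'|$ is at most $N-2$, and we estimate that factor in $L^\infty$. Moreover,

$$
\int(u\cdot\nabla\partial^\alpha\rho)\,\partial^\alpha\rho\,dx=-\frac12\int(\nabla\cdot u)\,|\partial^\alpha\rho|^2\,dx .
$$

Thus the fifth term is $\lesssim\|\nabla u\|_{H^N}\|\rho\|_{H^N}^2\le mD^2$, which proves the claim.

For $|\alpha|=N$ this last computation is justified by mollification. Include the factor $|\hat\eta(\varepsilon k)|^2$ in the weight, where $\eta$ is a standard mollifier. Friedrichs' lemma,
$$\|\eta_\varepsilon*(u\cdot\nabla\phi)-u\cdot\nabla(\eta_\varepsilon*\phi)\|\lesssim\|\nabla u\|_{L^\infty}\|\phi\|,$$
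gives the same bound for the fifth term uniformly in $\varepsilon$. All other terms in (10) converge as $\varepsilon\to0$.

Now fix $m$ so small that $\int_0^tR\,ds$ is absorbed by the left side of (10). This gives (2) on $[0,T]$, with $C_N\ge1$ independent of $T$. If $C_N\|U_0\|_{H^N}^2\le m^2/4$, then by continuity $\|U(t)\|_{H^N}$ never reaches $m$. The unique local solution therefore extends to all times and satisfies (2). ∎

## 5. Decay: proof of (b)

By (a) with $N=6$, we have $|\rho|\le\frac12$ and

$$
\|U(t)\|_{H^6}\lesssim\delta\qquad(t\ge0).\tag{11}
$$

Let $J=u+\nabla\times B$, and define the continuous function

$$
X(T)=\sup_{0\le t\le T}\Big(\langle t\rangle^{3/8}\|U\|_{H^4}+\langle t\rangle^{5/8}\|(\rho,u)\|_{H^2}+\langle t\rangle^{3/4}\|(E,J)\|+\langle t\rangle\|\rho\|\Big).
$$

It suffices to show that $X(T)\lesssim\delta$ uniformly in $T$. Fix $T$, write $X=X(T)$ and $M=\delta+X^2$, and let $t\le T$. The superscripts "lo" and "hi" denote the Fourier restrictions to $r\le1$ and $r>1$.

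### Step 1. The sources

Let $G=(-\nabla\cdot g,f,g,0)$ be the full source in (3). By Cauchy–Schwarz, every term of $G$ other than $u\times B$ has $L^1$ norm $\lesssim\|(\rho,u)\|_{H^2}^2$, while $\|u\times B\|_{L^1}\le\|u\|\|B\|$. Using also (5) for $f$ and (4) for $g$, we get

$$
\|G\|_{L^1}+\|f\|_{H^2}+\|g\|_{H^4}\lesssim\|(\rho,u)\|_{H^2}\|U\|_{H^4}\le X^2\langle t\rangle^{-1}.\tag{12}
$$

Since $\nabla\cdot B=0$, the classical identity for the magnetic stress gives

$$
u\times B=J\times B-(\nabla\times B)\times B=J\times B-\nabla\cdot\big(B\otimes B-\tfrac12|B|^2\,\mathrm{Id}\big).
$$

Hence we also have

$$
|\hat G(t,k)|\lesssim\|(\rho,u)\|_{H^2}^2+\|J\|\|B\|+r\|B\|^2
\lesssim X^2\big(\langle t\rangle^{-9/8}+r\langle t\rangle^{-3/4}\big).\tag{13}
$$

### Step 2. Low frequencies

Both $\hat U_0(k)$ and $\hat G(s,k)=(-ik\cdot\hat g,\hat f,\hat g,0)$ lie in $V_k$, and $|\hat U_0(k)|\lesssim\delta$. So Duhamel's formula and Lemma 2 give, for $r\le1$,

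$$
|\hat Y(t,k)|\lesssim\delta\,K(t,r)+\int_0^tK(t-s,r)\,|\hat G(s,k)|\,ds,\tag{14}
$$

for each pair $Y,K$ in the table below. The second row uses $\hat u=\hat J-ik\times\hat B$.

| $Y$ | $K(t,r)$ | $p$ | $q$ |
|---|---|---|---|
| $U$ | $e^{-cr^4t}$ | $3/8$ | $5/8$ |
| $u$ | $e^{-cr^2t}+r\,e^{-cr^4t}$ | $5/8$ | $7/8$ |
| $(E,J)$ | $e^{-cr^2t}+r^2e^{-cr^4t}$ | $3/4$ | $9/8$ |

The last two columns record the bounds given by (6):
$$\|K(t)\|_{L^2(|k|\le1)}\lesssim\langle t\rangle^{-p},\qquad \|rK(t)\|_{L^2(|k|\le1)}\lesssim\langle t\rangle^{-q}.$$

Insert (13) into (14) and take $L^2$ norms in $k$. In every row $p=\min(\frac34,q-\frac14)$, so (7) yields

$$
\|Y^{\rm lo}(t)\|\lesssim\delta\langle t\rangle^{-p}+X^2\int_0^t\Big(\langle t-s\rangle^{-p}\langle s\rangle^{-9/8}+\langle t-s\rangle^{-q}\langle s\rangle^{-3/4}\Big)ds\lesssim M\langle t\rangle^{-p}.
$$

For the density, use $|\hat\rho|\le r|\hat E|$, the third row, and (12) in place of (13):

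$$
\|\rho^{\rm lo}(t)\|\lesssim\delta\langle t\rangle^{-9/8}+X^2\int_0^t\langle t-s\rangle^{-9/8}\langle s\rangle^{-1}\,ds\lesssim M\langle t\rangle^{-1}.
$$

All Sobolev norms are equivalent on $r\le1$. So the low frequencies contribute at most $CM$ to $X$.

### Step 3. High frequencies

For $r>1$ we have $d^2\gtrsim r^{-2}L$ and $|W|\lesssim d\,(r^{-1}|\hat f|+r|\hat g|)$. Lemma 1 and Young's inequality give

$$
L'+c\,r^{-2}L\le C\big(r^{-2}|\hat f|^2+r^2|\hat g|^2\big).
$$

Apply Gronwall's inequality and the bound $e^{-c\tau/r^2}\lesssim r^4\langle\tau\rangle^{-2}$, valid for $r\ge1$ and $\tau\ge0$. Then multiply by $r^2$ and integrate over $|k|>1$. By (12) and (7),

$$
\|U^{\rm hi}(t)\|_{H^1}^2\lesssim\langle t\rangle^{-2}\|U_0\|_{H^3}^2+\int_0^t\langle t-s\rangle^{-2}\big(\|f\|_{H^2}^2+\|g\|_{H^4}^2\big)\,ds\lesssim M^2\langle t\rangle^{-2}.
$$

In particular, $\|(\rho,E,J)^{\rm hi}\|\lesssim M\langle t\rangle^{-1}$. Interpolating with (11), and using $\delta\le M$, we also get

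$$
\begin{aligned}
\|U^{\rm hi}\|_{H^2}&\lesssim\|U^{\rm hi}\|_{H^1}^{4/5}\,\|U\|_{H^6}^{1/5}\lesssim M\langle t\rangle^{-4/5},\\
\|U^{\rm hi}\|_{H^4}&\lesssim\|U^{\rm hi}\|_{H^1}^{2/5}\,\|U\|_{H^6}^{3/5}\lesssim M\langle t\rangle^{-2/5}.
\end{aligned}
$$

Since $\frac45>\frac58$ and $\frac25>\frac38$, the high frequencies also contribute at most $CM$ to $X$.

### Step 4. Conclusion

We have shown that

$$
X(T)\le C_*\big(\delta+X(T)^2\big)\qquad\text{for all }T\ge0,
$$

with $C_*$ independent of $T$. Enlarging $C_*$, we may assume $X(0)\le C_*\delta$. The case $\delta=0$ is trivial. If $0<4C_*^2\delta<1$, the inequality excludes the value $X(T)=2C_*\delta$. By continuity, $X(T)<2C_*\delta$ for all $T$, which proves (b). ∎
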